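\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title{Commuting vector fields and Thom's separatrix problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 3$ we construct $n-1$ commuting polynomial vector fields that span a codimension one foliation without separatrix.
\end{abstract}

\maketitle

\section{Introduction}

Thom asked whether every germ of codimension one holomorphic foliation on $(\C^n,0)$ has a \emph{separatrix}, that is, an invariant analytic hypersurface through the origin. For $n=2$ the answer is yes, by the theorem of Camacho and Sad \cite{CS}. For $n=3$ Jouanolou \cite{J} gave a negative answer by taking the cone over a foliation of the projective plane with no invariant algebraic curve. Since then the problem has been to find hypotheses that rule out such examples. Separatrices exist for non-dicritical foliations, by Cano and Cerveau \cite{CC} in dimension~$3$ and by Cano and Mattei \cite{CM} in general. They also exist for log canonical foliations on $(\C^3,0)$, by Spicer and Svaldi \cite{SS}.

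A hypothesis of a different kind comes from group actions. Jouanolou's cone is spanned by two vector fields that generate the non-abelian Lie algebra of dimension~$2$. It is therefore natural to ask whether \emph{a foliation on $(\C^n,0)$ spanned by $n-1$ commuting holomorphic vector fields has a separatrix}. We call this the \emph{separatrix problem for commuting systems}. The case $n=2$ is the Camacho--Sad theorem. For $n=3$ an affirmative answer is stated as the main theorem of Rebelo and Reis \cite{RR1}; see also the survey \cite{RR2}. We know of no previous answer for $n\geq 4$. This paper settles the problem in the negative for every $n\geq 3$. In particular, the statement for $n=3$ does not hold as formulated.

We first fix the terminology, which agrees with \cite{RR2}. A \emph{rank $k$ commuting system} on $(\C^n,0)$ consists of $k$ pairwise commuting holomorphic vector fields $X_1,\ldots,X_k$ that vanish at the origin and are linearly independent at generic points. The set where they are dependent is denoted by $\Delta$. When $k=n-1$, the foliation $\fol$ that they span is defined by a holomorphic $1$-form $\omega$ whose coefficients have no common factor. A separatrix of $\fol$ is a hypersurface $\{f=0\}$, where $f$ is an irreducible germ dividing $\omega\wedge df$. Allowing $f$ to be a formal power series gives the notion of formal separatrix.

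Our main result says that, once one dimension is added, commutativity puts no restriction on a foliation.

\medskip

\noindent{\bf Main Theorem.} {\sl Let $n\geq 3$ and $2\leq k\leq n-1$.
\begin{itemize}
\item[(i)] The cone in $\C^n$ over any singular holomorphic foliation of dimension $k-1$ on $\C P(n-1)$ is spanned by a rank~$k$ commuting system of homogeneous polynomial vector fields, all of the same degree.
\item[(ii)] The pull-back to $(\C^n,0)$, by a linear projection, of any germ of foliation of dimension $k-1$ on $(\C^{n-1},0)$ is spanned by a rank~$k$ commuting system.
\item[(iii)] There are rank $n-1$ commuting systems of homogeneous polynomial vector fields on $\C^n$ whose foliation has no separatrix at the origin, either convergent or formal.
\end{itemize}}

\begin{obs}\label{explicit}
Since the case $n=3$ of item~(iii) contradicts a published statement, we give at once an example that can be checked by hand. Let
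\[
R=x\partial_x+y\partial_y+z\partial_z,\qquad
Z=y^2\partial_x+z^2\partial_y+x^2\partial_z .
\]
These two vector fields span Jouanolou's foliation, which is defined by
\begin{equation}\label{jouanolou}
\omega_J=(x^2y-z^3)\,dx+(y^2z-x^3)\,dy+(z^2x-y^3)\,dz .
\end{equation}
Set $h=y^2z-x^3$ and $V=3hZ-Z(h)R$, and consider the homogeneous vector fields of degree~$7$
\begin{equation}\label{pair}
X=z^2\,V,\qquad Y=2xz\,V+h^2R .
\end{equation}
From $R(h)=3h$ we get $X(h)=0$. From $R(x/z)=0$ and $Z(x/z)=h/z^2$ we get $X(x/z)=3h^2$. Homogeneity gives $[X,R]=-6X$. Since $Y=2(x/z)X+h^2R$, it follows that
\[
[X,Y]=6h^2X-6h^2X=0,\qquad X\wedge Y=3z^2h^3\,Z\wedge R .
\]
Thus $X$ and $Y$ commute and span Jouanolou's foliation itself.

In dimension $n>3$, add coordinates $u_1,\ldots,u_{n-3}$ and take the vector fields
\[
X,\qquad Y+6h^2\sum_j u_j\partial_{u_j},\qquad h^2\partial_{u_1},\ \ldots,\ h^2\partial_{u_{n-3}} .
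\]
They commute because $X(h)=0$ and $Y(h^2)=6h^4$. Their foliation is again defined by $\omega_J$.
\end{obs}

The surfaces $\{z=0\}$ and $\{h=0\}$ are invariant by both vector fields in~(\ref{pair}). However, they lie in $\Delta$, and the foliation is transverse to them at generic points. So a hypersurface can be invariant by a commuting system without being a separatrix of its foliation. The weaker assertion that a commuting pair on $(\C^3,0)$ has a common invariant surface, which is the form of \cite{RR1} quoted in \cite{FRR}, is not contradicted by our example.

Item~(i) also concerns the \emph{core dynamics} of \cite{RR2}, namely the dynamics induced on the exceptional divisor when the origin is blown up. It shows that the core dynamics of a commuting system is arbitrary. For instance, it can be that of the foliations with all leaves dense constructed by Loray and Rebelo \cite{LR}.

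We use time-forms, as in the work of Ferreira, Rebelo and Reis \cite{FRR} on commuting semicomplete vector fields in dimension~$2$. They compare two facts about the time-form of a vector field: its periods are preserved by every commuting flow, and they are rescaled by homotheties when the vector field is homogeneous. In \cite{FRR} this comparison excludes the elliptic vector fields. For a cone, the homotheties preserve each leaf, and an analogous argument shows that the time-forms of non-linear homogeneous vector fields have rational primitives (Lemma~\ref{primitives}). Our construction of a commuting system is a matter of choosing rational functions. We choose them so that on every leaf the system is a pull-back of the model
\[
y\,\partial_x,\qquad y\,(x\partial_x+y\partial_y),
\]
which appears in case~(iii) of the classification in \cite{FRR}, or of its analogue in more variables. The common factor $y$ absorbs all the poles that the pull-back would otherwise have.

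Time-forms also give positive results in every dimension. They show that certain features of our examples cannot be avoided. Semicompleteness of a system is defined in Section~\ref{basics}; it holds for the germs of any holomorphic action of $\C^{n-1}$.

\begin{teo}\label{positive}
Let $X_1,\ldots,X_{n-1}$ be a rank $n-1$ commuting system on $(\C^n,0)$. Its foliation has a separatrix in each of the following cases:
\begin{itemize}
\item[(a)] The foliation is defined by a homogeneous $1$-form and $\Delta$ has codimension at least~$2$.
\item[(b)] The vector fields are homogeneous, possibly of different degrees, and the system is semicomplete.
\item[(c)] The vector fields are the germs of the generators of a holomorphic action of $\C^{n-1}$ on a complex manifold, and some leaf whose closure contains the origin has non-trivial holonomy.
\end{itemize}
In particular, every rank $n-1$ commuting system of homogeneous vector fields has a common invariant hypersurface through the origin.
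\end{teo}

Two variants of the problem are not settled here. For non-homogeneous systems of rank $n-1$, we do not prove that a common invariant hypersurface always exists, nor that semicompleteness alone forces a separatrix.

The paper is organized as follows. Section~\ref{basics} collects the facts on separatrices and time-forms that we need. In Section~\ref{construction} the Main Theorem is reduced to a statement about foliations tangent to a periodic vector field, which is then proved. Section~\ref{existence} contains the proof of Theorem~\ref{positive}.

\section{Elementary facts on separatrices and time-forms}\label{basics}

Let $\calo$ be the ring of holomorphic germs on $(\C^n,0)$, with maximal ideal $\mm$ and field of fractions $\calm$. We identify a germ of foliation $\fol$ of dimension $k$ with the set of meromorphic vector fields tangent to it. This is a $k$-dimensional vector space over $\calm$ that is closed under the Lie bracket. A commuting system spans $\fol$ when it is a basis of this space. The radial vector field $\sum_j z_j\partial_{z_j}$ is denoted by $R$.

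We begin with codimension one. Let $\fol$ be defined by a $1$-form $\omega$ with coprime coefficients. Suppose that a non-zero $f$ divides $\omega\wedge df$. Then every irreducible factor $g$ of $f$ divides $\omega\wedge dg$. Indeed, write $f=g^au$ with $u$ prime to $g$. Then $g$ divides $\omega\wedge(au\,dg+g\,du)$, and the claim follows. This argument is valid for polynomials, for convergent series and for formal series.

\begin{lema}\label{initial}
If $\omega$ is homogeneous and $\fol$ has a formal separatrix, then some irreducible homogeneous polynomial $g$ divides $\omega\wedge dg$.
\end{lema}

\begin{proof}
Write $\omega\wedge df=f\theta$ with $f\neq 0$ and $f(0)=0$. Let $f_0$ be the first non-zero homogeneous component of $f$. Comparing the terms of lowest degree, we see that $\omega\wedge df_0$ is either zero or the product of $f_0$ and the first non-zero component of $\theta$. Any irreducible factor of $f_0$ is then as required.
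\end{proof}

We shall use the following form of Jouanolou's theorem \cite[Chapter~4]{J}: \emph{for the $1$-form $\omega_J$ in~(\ref{jouanolou}), no irreducible homogeneous polynomial $g\in\C[x,y,z]$ divides $\omega_J\wedge dg$}.

A vector field $W$ \emph{preserves} $\fol$ if $\omega\wedge L_W\omega=0$. The first two items of the next lemma are classical, see \cite{CeM}. The third is the description of centralizers used in \cite[Section~2]{FRR}.

\begin{lema}\label{symmetries}
Assume that the codimension one foliation $\fol$ has no separatrix.
\begin{enumerate}
\item Every meromorphic first integral of $\fol$ is constant.
\item Every holomorphic vector field that vanishes at the origin and preserves $\fol$ belongs to $\fol$.
\item If $\fol$ is spanned by a commuting system $X_1,\ldots,X_{n-1}$, then every holomorphic vector field that vanishes at the origin and commutes with all the $X_i$ is a linear combination of them with constant coefficients.
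\end{enumerate}
\end{lema}

\begin{proof}
Let $P/Q$ be a non-constant first integral, with $P$ and $Q$ coprime. After inverting it or subtracting a constant, we may assume that $P(0)=0$. The identity $\omega\wedge(Q\,dP-P\,dQ)=0$ shows that $P$ divides $\omega\wedge dP$. This produces a separatrix, so (1) holds.

Let $W$ be as in (2) and set $f=\omega(W)$. We contract $\omega\wedge d\omega=0$ with $W$ and use $\iota_Wd\omega=L_W\omega-df$. The result is
\[
f\,d\omega+\omega\wedge df=0 .
\]
Since $f(0)=0$ and there is no separatrix, $f$ vanishes identically. This proves (2).

A vector field $W$ as in (3) preserves $\fol$, so $W=\sum_i b_iX_i$ with $b_i\in\calm$. The equations $[X_j,W]=0$ give $X_j(b_i)=0$ for all $i,j$. By (1), the $b_i$ are constant.
\end{proof}

Consider now a commuting system $X_1,\ldots,X_k$ spanning $\fol$. The local flows of these vector fields preserve each $X_i$, and hence they preserve $\Delta$. Away from $\Delta$, the leaves carry \emph{time-forms} $dT_1,\ldots,dT_k$ defined by $dT_i(X_j)=\delta_{ij}$. They are closed because the vector fields commute. We write $dT=(dT_1,\ldots,dT_k)$.

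The system is called \emph{semicomplete} if there is a neighborhood $U$ of the origin with the following property: a path $c$ in $U\setminus\Delta$ that is tangent to $\fol$ and satisfies $\int_c dT=0$ is closed. This is the path criterion for semicompleteness from \cite{R}, written for several vector fields; the notion goes back to the univalence condition of Palais \cite{P}. If the $X_i$ generate an action $\Phi$ of $\C^k$, uniqueness of solutions of differential equations gives
\begin{equation}\label{paths}
c(s)=\Phi_{\tau(s)}(c(0)),\qquad \tau(s)=\int_{c|_{[0,s]}}dT ,
\end{equation}
for every path $c$ that is tangent to $\fol$ and avoids $\Delta$. So the germs of an action form a semicomplete system.

The next lemma is an infinitesimal analogue of the homothety argument in \cite[Section~3]{FRR}.

\begin{lema}\label{primitives}
Assume that each $X_i$ is homogeneous of degree $d_i+1$ and that $R\in\fol$. Write $R=\sum_i a_iX_i$. The $a_i$ are rational functions, holomorphic on $\C^n\setminus\Delta$. If $d_i\neq0$, then $T_i=-a_i/d_i$ is a primitive of the time-form $dT_i$ on every leaf.
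\end{lema}

\begin{proof}
The first assertion follows from Cramer's rule. For the second, we have
\[
-d_jX_j=[X_j,R]=\sum_i X_j(a_i)\,X_i ,
\]
so that $X_j(a_i)=-d_i\delta_{ij}$.
\end{proof}

In the opposite direction, a choice of functions on the leaves determines vector fields. We say that $\varphi_1,\ldots,\varphi_k\in\calm$ are \emph{leafwise coordinates} for a $k$-dimensional foliation $\fol$ if no non-zero element of $\fol$ annihilates all of them. The following lemma is the device used in the standard proof of Frobenius' theorem.

\begin{lema}\label{transplant}
Let $\varphi=(\varphi_1,\ldots,\varphi_k)$ be leafwise coordinates for $\fol$. For every polynomial vector field $P$ on $\C^k$, with components $P^1,\ldots,P^k$, there is a unique $\widetilde P\in\fol$ such that $\widetilde P(\varphi_j)=P^j(\varphi)$ for all $j$. If $P$ and $Q$ commute, then so do $\widetilde P$ and $\widetilde Q$.
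\end{lema}

\begin{proof}
The $\calm$-linear map $W\mapsto(W(\varphi_1),\ldots,W(\varphi_k))$ from $\fol$ to $\calm^k$ is injective, hence bijective. This defines $\widetilde P$. The bracket $[\widetilde P,\widetilde Q]$ belongs to $\fol$. By the chain rule it sends $\varphi_j$ to $[P,Q]^j(\varphi)$. Therefore it vanishes when $[P,Q]=0$.
\end{proof}

\section{Foliations tangent to a periodic vector field}\label{construction}

The vector fields given by Lemma~\ref{transplant} are in general meromorphic. This section shows how to make them holomorphic. Cones and pull-backs by linear projections are treated together by means of a non-zero vector field
\[
E=w_1z_1\partial_{z_1}+\cdots+w_nz_n\partial_{z_n},\qquad w_1,\ldots,w_n\in\Z .
\]
A function $f$ has \emph{weight} $m$ if $E(f)=mf$, and a vector field $W$ has weight $m$ if $[E,W]=mW$. The Main Theorem reduces to the following statement.

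\begin{teo}\label{periodic}
Let $\fol$ be a germ of foliation of dimension $k\geq 2$ on $(\C^n,0)$ such that $E\in\fol$. Then $\fol$ is spanned by a rank~$k$ commuting system whose members all have the same weight.
\end{teo}

\begin{proof}[Proof of the Main Theorem]
For item~(i), apply Theorem~\ref{periodic} with $E=R$. In this case a holomorphic vector field of weight $m$ is a homogeneous polynomial vector field of degree $m+1$. For item~(ii), choose coordinates in which the projection forgets $z_n$, and apply the theorem with $E=z_n\partial_{z_n}$.

For item~(iii), let $\pi:\C^n\to\C^3$ be given by three homogeneous polynomials of the same positive degree whose common zero set has codimension~$3$. A linear projection is one such map. By homogeneity and semicontinuity of the fiber dimension, every non-empty fiber of $\pi$ has dimension $n-3$. In particular, $\pi$ is dominant. Let $\omega$ be the homogeneous $1$-form obtained from $\pi^*\omega_J$ by removing the common factor of its coefficients. Since $\omega(R)=0$, the foliation $\fol$ defined by $\omega$ is a cone. By item~(i), it is spanned by a rank $n-1$ commuting system of homogeneous polynomial vector fields.

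Suppose that $\fol$ has a formal separatrix. By Lemma~\ref{initial}, there is an irreducible algebraic cone $\Gamma$ of dimension $n-1$ on whose smooth part $\omega$ restricts to zero. The same then holds for $\pi^*\omega_J$. The Zariski closure $C$ of $\pi(\Gamma)$ is an irreducible cone of dimension at least $(n-1)-(n-3)=2$. The map $\pi:\Gamma\to C$ is a submersion at generic points, so $\omega_J$ restricts to zero on the smooth part of $C$. Hence $C$ is a surface, and its equation $g$ divides $\omega_J\wedge dg$. This contradicts Jouanolou's theorem.
\end{proof}

It remains to prove Theorem~\ref{periodic}. The first step is a preparation lemma, whose proof is given at the end of the section.

\begin{lema}\label{preparation}
Under the assumptions of Theorem~\ref{periodic}, there are functions $\varphi_1,\ldots,\varphi_{k-1}\in\calm$ and vector fields $V_1,\ldots,V_{k-1}\in\fol$, all of weight zero, such that $V_i(\varphi_j)=\delta_{ij}$. Moreover, there is a non-zero $h\in\mm$ of weight $e\neq0$ such that all the vector fields
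\[
A_i=hV_i\qquad\text{and}\qquad B_i=h\varphi_iV_i
\]
are holomorphic.
\end{lema}

\begin{proof}[Proof of Theorem~\ref{periodic}]
On $\C^k$, with coordinates $(x_1,\ldots,x_{k-1},y)$, consider the vector fields
\[
P_i=y\,\partial_{x_i}\quad(1\leq i\leq k-1),\qquad
P_k=y\Big(\sum_{i=1}^{k-1}x_i\partial_{x_i}+y\,\partial_y\Big).
\]
They commute, since on $\{y\neq0\}$ they are the coordinate vector fields for the coordinates $x_1/y,\ldots,x_{k-1}/y,\,-1/y$.

With the notation of Lemma~\ref{preparation}, set
\[
\psi=h^2,\qquad D_i=V_i-\frac{V_i(h)}{eh}\,E\qquad(1\leq i\leq k-1).
\]
The $D_i$ belong to $\fol$, and we have
\begin{equation}\label{dual}
D_i(\varphi_j)=\delta_{ij},\qquad D_i(\psi)=0,\qquad E(\varphi_j)=0,\qquad E(\psi)=2e\psi .
\end{equation}
It follows that $D_1,\ldots,D_{k-1},E$ is a basis of $\fol$ and that $(\varphi_1,\ldots,\varphi_{k-1},\psi)$ are leafwise coordinates. Let $X_i=\widetilde P_i$ be the vector fields that Lemma~\ref{transplant} associates with these coordinates. They commute. By~(\ref{dual}) they are given by
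\[
X_i=\psi D_i\quad(1\leq i\leq k-1),\qquad
X_k=\sum_{i=1}^{k-1}\varphi_i\psi D_i+\frac{\psi}{2e}\,E .
\]
In particular they form a basis of $\fol$, and each of them has weight $2e$.

Finally, in terms of the holomorphic vector fields $A_i$ and $B_i$, these formulas read
\[
X_i=hA_i-\frac{A_i(h)}{e}\,E\quad(1\leq i\leq k-1),\qquad
X_k=\sum_{i=1}^{k-1}\Big(hB_i-\frac{B_i(h)}{e}\,E\Big)+\frac{h^2}{2e}\,E .
\]
Thus $X_1,\ldots,X_k$ are holomorphic. They vanish at the origin because $h$ and $E$ do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{preparation}]
Let $\calx$ be the $\calo$-module of germs of holomorphic vector fields, and let $\calt=\calx\cap\fol$. Since $E\in\fol$, the submodule $\calt$ is stable under $\mathrm{ad}\,E$.

We first show that $\calt$ is generated by vector fields that have a weight. For $W\in\calt$ and $m\in\Z$, let $W^{(m)}$ be the sum of the monomial terms of weight $m$ in $W$. This is a subseries of $W$, so it converges. For each $N$, the operator $\mathrm{ad}\,E$ is diagonalizable on the finite-dimensional space $\calx/\mm^N\calx$, and the image of $\calt$ is a stable subspace. Hence $W^{(m)}\in\calt+\mm^N\calx$ for every $N$. Krull's intersection theorem gives $W^{(m)}\in\calt$. Let $\calt'\subset\calt$ be the submodule generated by all the $W^{(m)}$. Then $\calt\subset\calt'+\mm^N\calx$ for every $N$, and Krull's theorem gives $\calt'=\calt$.

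We can therefore choose $Z_1,\ldots,Z_{k-1}\in\calt$, of weights $m_1,\ldots,m_{k-1}$, such that $Z_1,\ldots,Z_{k-1},E$ is a basis of $\fol$.

Consider next the Laurent monomials $z^\alpha$ of weight zero. Their exponents form a lattice of rank $n-1$ orthogonal to $(w_1,\ldots,w_n)$. A meromorphic vector field that annihilates all of them is thus a multiple of $E$. So the linear forms $W\mapsto W(z^\alpha)$ have no non-trivial common kernel on the $\calm$-span of $Z_1,\ldots,Z_{k-1}$. We may then choose $k-1$ of these monomials, say $\varphi_1,\ldots,\varphi_{k-1}$, such that
\[
J=\det\big(Z_l(\varphi_j)\big)\neq0 .
\]
Let $(b_{il})$ be the inverse of the matrix $(Z_l(\varphi_j))$, and set $V_i=\sum_l b_{il}Z_l$. Then $V_i(\varphi_j)=\delta_{ij}$. Each entry $Z_l(\varphi_j)$ has weight $m_l$. So $J$ has weight $m_1+\cdots+m_{k-1}$, and by Cramer's rule $b_{il}$ has weight $-m_l$. Hence $V_i$ has weight zero.

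The only denominators in $J$, $JV_i$ and $J\varphi_iV_i$ are monomials. For $N$ large, $h=(z_1\cdots z_n)^NJ$ therefore belongs to $\mm$, and $hV_i$ and $h\varphi_iV_i$ are holomorphic. The function $h$ has a weight. If this weight is zero, we multiply $h$ by a coordinate $z_j$ with $w_j\neq0$.
\end{proof}

\section{Commuting systems whose foliation has a separatrix}\label{existence}

This section proves Theorem~\ref{positive}. Throughout, $X_1,\ldots,X_{n-1}$ is a rank $n-1$ commuting system with foliation $\fol$. We denote by $S\subset\Delta$ the zero set of $\omega$, which has codimension at least~$2$. Leaves are understood in the complement of $S$.

Two observations will be used repeatedly. First, if a leaf $L$ is contained in a proper analytic set, then it lies in an irreducible component of dimension $n-1$. That component is tangent to $\fol$ on an open subset, hence everywhere, and it gives a separatrix if it contains the origin. Second, if $L$ is not contained in $\Delta$, then $L\cap\Delta$ is a proper analytic subset of the connected complex manifold $L$. So $L\setminus\Delta$ is connected and dense in $L$, and every loop in $L$ is homotopic to a loop in $L\setminus\Delta$.

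The main step for case~(b) is the following lemma.

\begin{lema}\label{closedleaves}
Assume that the $X_i$ are homogeneous, that the system is semicomplete, and that $\fol$ has no separatrix. Then every leaf is a closed submanifold of $\C^n\setminus S$.
\end{lema}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{positive}]
Suppose, for a contradiction, that $\fol$ has no separatrix. In cases (a) and (b), the form $\omega$ is homogeneous, so $R$ preserves $\fol$. Lemma~\ref{symmetries} then gives $R=\sum_i a_iX_i$, where the $a_i$ are holomorphic away from $\Delta$.

\smallskip
\noindent\emph{Case (a).} Since $\Delta$ has codimension at least~$2$, the $a_i$ extend holomorphically to the origin. As all the $X_i$ vanish there, the vector field $X=\sum_i a_i(0)X_i$ has linear part $R$. By Poincar\'e's linearization theorem, there are coordinates in which $X$ is the radial vector field. The $X_i$ commute with $X$, so they are linear in these coordinates. Commuting linear vector fields have a common invariant hyperplane. This hyperplane is not contained in $\Delta$, so the $X_i$ span its tangent space at generic points. It is therefore a separatrix, a contradiction.

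\smallskip
\noindent\emph{Case (b).} Let $L$ be a leaf. By Lemma~\ref{closedleaves}, it is an analytic hypersurface of $\C^n\setminus S$. Since $\dim S\leq n-2$, the Remmert--Stein theorem shows that its closure is an analytic hypersurface of $\C^n$. As $R\in\fol$, the leaf $L$ is invariant by homotheties, so its closure contains the origin. This gives a separatrix, a contradiction.

\smallskip
\noindent\emph{Case (c).} Let $\Phi$ be the action, on a manifold $M$ that we may assume connected. Let $L$ be a leaf with non-trivial holonomy whose closure contains the origin. By the first observation, $L$ is not contained in $\Delta$. By the second, there is a loop $c$ in $L\setminus\Delta$ with non-trivial holonomy. Let $\tau(s)$ be as in~(\ref{paths}), and let $T=\tau(1)$ be the period of $c$.

The map $\Phi_T$ fixes $c(0)$. Since it commutes with the action, it fixes every point of the orbit of $c(0)$. By~(\ref{paths}), this orbit contains $L\setminus\Delta$. Thus $L$ lies in the fixed set of $\Phi_T$, which is an analytic subset of $M$.

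For $q$ near $c(0)$, the path $s\mapsto\Phi_{\tau(s)}(q)$ stays close to $c$ and lies in the leaf of $q$. If $\Phi_T$ were the identity, all these paths would be closed and $c$ would have trivial holonomy. So the fixed set of $\Phi_T$ is a proper analytic subset. Its component containing $L$ is closed, so it contains the origin. The first observation now gives a separatrix, a contradiction.

\smallskip
For the last assertion of the theorem, suppose that the $X_i$ are homogeneous. If $\Delta$ has a component of codimension one, that component is a cone invariant by all the $X_i$. Otherwise case~(a) provides a separatrix $\{f=0\}$. Contracting $\omega\wedge df$ with $X_i$ shows that $f$ divides $X_i(f)$, so this separatrix is invariant by all the $X_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{closedleaves}]
Let $d_i+1$ be the degree of $X_i$, and let $I=\{i: d_i>0\}$. A homothety of ratio $\lambda$ multiplies the integrals of $dT_i$ by $\lambda^{-d_i}$. Hence the property defining semicompleteness holds for all paths in $\C^n\setminus\Delta$. By Lemma~\ref{symmetries} we have $R\in\fol$. So for $i\in I$, Lemma~\ref{primitives} provides a primitive $T_i$ of $dT_i$ that is holomorphic on $\C^n\setminus\Delta$.

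The $X_i$ with $i\notin I$ are linear. Let $\hh$ be their span over $\C$, which may be zero. We claim that $\exp\hh$ is an algebraic subgroup of $\mathrm{GL}(n,\C)$. Its Zariski closure $H$ is connected and commutative, and it preserves every $X_i$. By item~(3) of Lemma~\ref{symmetries}, each element of the Lie algebra of $H$ is a constant linear combination of the $X_i$. Being linear, it belongs to $\hh$. Thus $H=\exp\hh$, as claimed.

Suppose that a leaf $L$ is not a closed submanifold of $\C^n\setminus S$. Then, in some flow box, infinitely many distinct plaques of $L$ accumulate on the plaque of a point $q$. By holonomy transport, the same happens at every point of the leaf through $q$. That leaf is not contained in $\Delta$, because the components of $\Delta$ are cones and there is no separatrix. So we may assume that $q\notin\Delta$.

The differentials of the $T_i$, $i\in I$, are independent on the tangent space of $\fol$ at $q$. Hence their common level set through $q$ is a submanifold transverse to $\fol$. It contains a small holomorphic disc $\Sigma$ centered at $q$, transverse to $\fol$ and disjoint from $\Delta$. The leaf $L$ meets $\Sigma$ in distinct points $q_1,q_2,\ldots$ converging to $q$.

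Join $q_1$ to $q_m$ by a path $c$ in $L\setminus\Delta$, and set $\tau=\int_c dT$. For $i\in I$ we have $\tau_i=T_i(q_m)-T_i(q_1)=0$. So $W=\sum_i\tau_iX_i$ belongs to $\hh$. Continue $c$ by following the linear vector field $-W$ for time~$1$. The resulting path avoids $\Delta$, and the integral of $dT$ over it is zero. By semicompleteness it is closed, that is, $q_m=\exp(W)q_1$. Therefore all the $q_m$ lie in the orbit $O=Hq_1$, which is contained in $L$.

A polynomial that vanishes on $O$ vanishes at every $q_m$, and hence on $\Sigma$. So $\Sigma$ lies in the Zariski closure $\overline O$. Since $H$ is algebraic, $\overline O\setminus O$ is an algebraic set. It does not contain $q_1$, so it meets $\Sigma$ in a discrete set. Thus $L\cap\Sigma$ is uncountable. This is impossible, because a leaf meets a transverse disc in at most countably many points.
\end{proof}

\begin{obs}
Theorem~\ref{positive} applies to any commuting pair, homogeneous or not, that spans Jouanolou's foliation on $(\C^3,0)$. By case~(a), the two vector fields are dependent along a surface. They also cannot be the germs of a holomorphic $\C^2$-action. Indeed, the foliation induced on $\C P(2)$ has eigenvalues $-2\pm i\sqrt3$ at $[1:1:1]$. Their ratio is not real, so the local invariant curves at this point have non-trivial holonomy. The cones over the corresponding leaves are as in case~(c).
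\end{obs}

\end{document}
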